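\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\pd}{\partial}

\begin{document}
\title{Poisson reduction by invariants without finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reduction of Poisson varieties by symmetry groups whose invariant algebra need not be finitely generated. For every linear action on a vector space, and more generally whenever the action extends to a reductive group, any finite set of invariants lies in a finitely generated, separating Poisson subalgebra of invariants. Hence a polynomial reduced system always exists. For general actions this fails, even on a standard symplectic space. Without any hypothesis, reduction remains possible on the pieces of a finite partition that is respected by all symmetric flows.
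\end{abstract}
\maketitle

\section{Introduction}

Santoprete, Scheurle and Walcher \cite{SSW} analyzed a particle on the hyperbolic plane by a reduction method that needs neither compactness nor properness. Their general result \cite[Proposition A.5]{SSW} concerns a linear algebraic group $G$ acting on an irreducible Poisson variety $V$ and preserving the bracket. If the invariant algebra is \emph{finitely generated}, then its generators map $V$ to a Poisson variety, and they map invariant Hamiltonian systems to Hamiltonian systems.

The finiteness hypothesis is a real restriction. It fails for some linear actions by Nagata \cite{Nagata}, and Tevelev \cite{Tevelev} recently showed that a two-dimensional group suffices for this. The hypothesis is retained in later accounts of the method, including its localized variant; see \cite[Propositions 1 and 2]{SW} and \cite[Remark 4.1.6]{Walcher}. Invariant theory does offer substitutes for generators: finite separating sets (Derksen and Kemper \cite{DK}), quasi-affine quotients (Winkelmann \cite{Winkelmann}) and separating morphisms (Dufresne and Kraft \cite{DuK}). But a separating set need not close under the bracket or under differentiation along a flow, and adjoining the missing functions may never end.

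We determine what becomes of the reduction when the hypothesis is dropped. If $V$ is a vector space, or more generally if $V$ is stable under some reductive group containing $G$, a polynomial reduction always exists (Theorem \ref{main}). This covers all isometry groups of hyperboloids of any dimension and signature. For arbitrary $V$ the same statement is false: there is a polynomial action on a standard symplectic space for which no finite separating set closes under the bracket (Theorem \ref{counter}). The Appendix proves a version that holds for all $V$ and $G$, with finitely many smooth reduced varieties in place of one (Theorem \ref{strata}). The tools are classical, but we have not found these three results in the literature.

\section{Preliminaries}

Throughout, $\K$ is $\R$ or $\C$, and $V\subseteq\K^n$ is an irreducible variety with a Poisson bracket on its algebra $\K[V]$ of regular functions. Moreover $G$ is a group of polynomial automorphisms of $V$ that preserve the bracket, and
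\[
A:=\K[V]^G.
\]
Vector fields on $V$ are derivations of $\K[V]$. They are called symmetric if they commute with $G$. The Hamiltonian vector field of $H$ is $X_H=\{\cdot,H\}$. An algebraic group action on $V$ becomes linear after a suitable re-embedding of $V$, so all algebraic actions below fall within the framework of \cite{SSW}.

We call a linear algebraic group reductive if its finite dimensional rational representations are completely reducible. By Hilbert's theorem, each such representation has a finitely generated invariant algebra.

\begin{definition}
A subset of $A$ is \emph{separating} if any two points of $V$ at which all its elements agree are points at which all elements of $A$ agree. A \emph{reducing algebra} is a finitely generated, separating subalgebra of $A$ that is closed under the bracket.
\end{definition}

If $A$ is finitely generated, it is itself a reducing algebra. Part (a) of the next lemma is standard \cite[Theorem 2.3.15]{DK}. Part (b) is the argument of \cite[Proposition A.5]{SSW}.

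\begin{lemma}\label{basic}
{\em (a)} Some finite subset of $A$ is separating and generates the quotient field of $A$.

\noindent{\em (b)} Let $B=\K[\gamma_1,\dots,\gamma_r]$ be a reducing algebra, let $\Gamma=(\gamma_1,\dots,\gamma_r)$, and let $Y$ be the Zariski closure of $\Gamma(V)$. Then $Y$ has a unique Poisson bracket with
\[
\{a\circ\Gamma,b\circ\Gamma\}=\{a,b\}'\circ\Gamma\qquad(a,b\in\K[Y]).
\]
For polynomial, rational or smooth $h$, the map $\Gamma$ sends $X_{h\circ\Gamma}$ to $X_h$ wherever these are defined. Casimirs in $B$ become Casimirs on $Y$. Every vector field that preserves $B$ is sent to a polynomial vector field on $Y$.
\end{lemma}

\begin{proof}
(a) The ideal of $\K[V\times V]$ generated by all $a(x)-a(x')$, $a\in A$, is generated by finitely many of them. Subfields of $\K(V)$ containing $\K$ are finitely generated over $\K$.

(b) Composition with $\Gamma$ is an isomorphism $\K[Y]\to B$, along which we transport the bracket and the derivations. The assertion on $h$ follows from $\{\gamma_i,h\circ\Gamma\}=\sum_j\{\gamma_i,\gamma_j\}\,(\pd_jh)\circ\Gamma$.
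\end{proof}

\begin{lemma}\label{lift}
Let $G\subseteq L\subseteq GL(n,\K)$, where $L$ is reductive and stabilizes $V$. Then every element of $A$, and every symmetric vector field on $V$, is the restriction of a $G$-invariant polynomial, respectively a $G$-symmetric polynomial vector field, on $\K^n$. Moreover there is a polynomial matrix $P$ on $\K^n$ with $P(Tx)=TP(x)T^{\rm tr}$ for all $T\in G$, and $\{a,b\}=da\,P\,db^{\rm tr}$ on $V$.
\end{lemma}

\begin{proof}
The vanishing ideal of $V$ has an $L$-stable complement in $\K[x]$. So restriction to $V$ has an $L$-equivariant linear section $\sigma:\K[V]\to\K[x]$. An invariant, a symmetric vector field and the bracket are given by $G$-equivariant linear maps from $\K$, $(\K^n)^*$ and $\Lambda^2(\K^n)^*$, respectively, to $\K[V]$. Compose these with $\sigma$.
\end{proof}

\section{Polynomial reduction}

\subsection{Linear actions}
We treat the coefficients of the Hamiltonian and of the bracket as additional variables, on which the full linear group acts. That covariants of a system of forms are finitely generated and closed under differentiation processes goes back to classical invariant theory \cite{Weyl}. Passing from $G$ to a reductive group by adjoining a point fixed by $G$ is the idea behind the transfer principle \cite{Grosshans} and the reductive envelopes of Doran and Kirwan \cite{DoK}. We adjoin the dynamical data themselves.

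\begin{lemma}\label{covariants}
Let $G$ be any subgroup of $GL(n,\K)$. On $\K^n$ let $a_1,\dots,a_k$ be $G$-invariant polynomials, $f_1,\dots,f_l$ be $G$-symmetric polynomial vector fields, and $P$ be a polynomial matrix with $P(Tx)=TP(x)T^{\rm tr}$ for $T\in G$. Then some finitely generated subalgebra of $\K[x]^G$ contains the $a_i$, is stable under the $f_j$, and is closed under $(a,b)\mapsto da\,P\,db^{\rm tr}$.

If the data have degree at most $d$, the degrees of the generators are bounded in terms of $n$ and $d$ only.
\end{lemma}

\begin{proof}
Let $W$ be the space of \emph{all} tuples $m=(a_1^m,\dots,a_k^m,f_1^m,\dots,f_l^m,P^m)$ of polynomials, vector fields and a matrix, of degree at most $d$. The group $GL(n,\K)$ acts on $W$ by
\[
(Ta)(x)=a(T^{-1}x),\quad (Tf)(x)=Tf(T^{-1}x),\quad (TP)(x)=TP(T^{-1}x)T^{\rm tr}.
\]
Our data form a point $m_0\in W$ that is fixed by $G$. By Hilbert's theorem, the algebra
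\[
\mathcal R=\K[\K^n\times W]^{GL(n,\K)}
\]
is finitely generated. It contains the functions $(x,m)\mapsto a_i^m(x)$. For $\Phi\in\mathcal R$, differentiating $\Phi(Tx,Tm)=\Phi(x,m)$ gives $d_x\Phi(Tx,Tm)\,T=d_x\Phi(x,m)$. Therefore, for $\Phi,\Psi\in\mathcal R$, the polynomials
\[
d_x\Phi(x,m)\,f_j^m(x)\qquad\text{and}\qquad d_x\Phi(x,m)\,P^m(x)\,d_x\Psi(x,m)^{\rm tr}
\]
also lie in $\mathcal R$. The algebra $\{\Phi(\cdot,m_0):\Phi\in\mathcal R\}$ is thus finitely generated, contains the $a_i$, and has the required closure properties. Its elements are $G$-invariant, because $\Phi(Tx,m_0)=\Phi(Tx,Tm_0)=\Phi(x,m_0)$ for $T\in G$.

Finally, we may assume that the $a_i$ are linearly independent, and likewise the $f_j$. For given $n$ and $d$ only finitely many spaces $W$ then occur, which gives the degree bound.
\end{proof}

\begin{theorem}\label{main}
Let $G\subseteq L\subseteq GL(n,\K)$, where $L$ is reductive and stabilizes $V$; it need not preserve the bracket. This holds in particular for $V=\K^n$ and every linear group $G$.

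\noindent{\em (a)} Given finitely many invariants $H_i\in A$ and finitely many symmetric vector fields $f_j$, there is a reducing algebra that contains the $H_i$, is stable under the $f_j$, and has the same quotient field as $A$. Thus a separating polynomial map $\Gamma$ sends the $f_j$ to polynomial vector fields, and the $X_{H_i}$ to polynomial Hamiltonian vector fields, on a Poisson variety $Y$.

\noindent{\em (b)} The algebra $A$ is the union of an increasing sequence of reducing algebras. For every $d$, one map $\Gamma$ reduces all invariant Hamiltonians of degree at most $d$.
\end{theorem}

\begin{proof}
Add to the $H_i$ a finite set as in Lemma \ref{basic}(a). Lift these functions, the $f_j$ and the bracket to $\K^n$ by Lemma \ref{lift}. Apply Lemma \ref{covariants} and restrict the resulting algebra to $V$. Together with Lemma \ref{basic}(b), this proves (a). For (b), construct the $d$-th algebra by applying (a) to generators of the preceding one and to a basis of the invariants of degree at most $d$.
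\end{proof}

The dependence of $\Gamma$ on $d$ cannot be avoided. A single map that reduces all invariant Hamiltonian vector fields exists only in the situation of \cite{SSW}, or when all reduced fields vanish.

\begin{proposition}\label{uniform}
Let $B\subseteq A$ be a finitely generated subalgebra with $\{A,B\}\subseteq B$ and $\{A,B\}\ne0$. Then $A$ is finitely generated.
\end{proposition}

\begin{proof}
Choose $a'\in A$ and $b\in B$ with $\{a',b\}\neq0$. If $a\in A$ and $c:=\{a,b\}\ne0$, then $(k+1)a^kc=\{a^{k+1},b\}\in B$ for all $k\ge0$. Hence $B[a]\subseteq c^{-1}B$, so $a$ lies in the normalization of $B$. If $\{a,b\}=0$, apply this to $a+a'$ and to $a'$. Thus $A$ is a submodule of the normalization of $B$, which is a finite $B$-module.
\end{proof}

\subsection{Motion on hyperboloids}
Let $\langle\cdot,\cdot\rangle$ be a nondegenerate symmetric form on $\R^k$, $k\ge3$, that is not positive definite. Give
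\[
V=\{(x,y):\ \langle x,x\rangle=-1,\ \langle x,y\rangle=0\}
\]
the Dirac bracket, as in \cite[Section 2]{SSW}. The orthogonal group of the form is reductive and preserves both $V$ and the bracket. So Theorem \ref{main} yields the following.

\begin{corollary}
Let $G$ be any subgroup of the orthogonal group, and let $a_1,\dots,a_l$ be $G$-invariant polynomials on $\R^k$. Then one separating polynomial Poisson map $\Gamma:V\to Y$ reduces all Hamiltonians $\frac12\langle y,y\rangle+U(a_1(x),\dots,a_l(x))$ with smooth $U$.
\end{corollary}

\begin{example}
Let $G\subseteq GL(m,\R)$ have an invariant algebra that is not finitely generated. The examples in \cite{Freudenburg} with $m=11$, and in \cite[Theorem 1.1]{Tevelev} with $m=7$, are defined over $\mathbb Q$ and will do. Let $G$ act on $\R^m\oplus(\R^m)^*\oplus\R$, preserving the quadratic form $2v(u)-t^2$ in $(u,v,t)$. The projection $V\to\R^m$ onto the $u$-component of $x$ has the equivariant section $u\mapsto((u,0,1),0)$. Hence $A$ surjects onto $\R[u]^G$ and is not finitely generated. The corollary applies here, while \cite[Proposition A.5]{SSW} does not.
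\end{example}

\begin{example}
For the hyperbolic plane, let $G$ be the group of rotations about an axis $v$, and put $\varepsilon=\langle v,v\rangle$. We treat $v$ as a variable, in the spirit of Lemma \ref{covariants}. The invariants of $SO(3,\C)$ in $(x,y,v)$ are generated by inner products and the determinant \cite{Weyl}. On $V$ they specialize to
\[
w_1=\langle v,x\rangle,\quad w_2=\langle v,y\rangle,\quad w_3=\langle y,y\rangle,\quad w_4=\det(x,y,v),
\]
with $w_4^2=(w_1^2+\varepsilon)w_3-w_2^2$ and $\{w_1,w_2\}=w_1^2+\varepsilon$. For $\varepsilon=-1,1,0$ these are, up to signs, the three reductions of \cite{SSW}.

The $w_i$ generate all of $A$, a point left undecided in \cite[Section 3.3]{SSW} for $\varepsilon=0$. To see this, complexify. An invariant $a$ defines the $SO(3,\C)$-invariant regular function $(z,Tv)\mapsto a(T^{-1}z)$ on the product of $V$ and the orbit of $v$. This orbit is either closed, or it is the null cone without its vertex. The cone is a normal surface, so the function extends over the vertex. By reductivity it is the restriction of an invariant polynomial in $(x,y,v)$.
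\end{example}

\subsection{Nonlinear actions}
We now show that the group $L$ cannot be omitted from Theorem \ref{main}. The vector field below is modelled on the differentiation of quasimodular forms for a cocompact group. Ouled Azaiez \cite{OA} proved that the ring of these forms is not finitely generated, and our coordinate $\varphi$ plays the part of the missing Eisenstein series of weight two. The group action resembles that of Daigle and Freudenburg \cite{DF}. We use no results from either paper.

On the coefficients of the binary form $\sum_{k=0}^7r_kX^{7-k}Y^k$ consider the derivations
\[
Er_k=(8-k)r_{k-1},\qquad Fr_k=(k+1)r_{k+1},\qquad Nr_k=(7-2k)r_k,
\]
where $r_{-1}=r_8=0$. They satisfy $[N,E]=2E$, $[N,F]=-2F$ and $[E,F]=N$. Their common kernel $\I$ is the algebra of $SL_2$-invariants of the form, and has transcendence degree $5$. Fix algebraically independent $I_1,\dots,I_5\in\I$.

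Adjoin $y$ with $y^7=r_0$, and put
\begin{equation}\label{split}
R=\K[y,r_1,\dots,r_7]=\bigoplus_{i=0}^6y^i\,\K[r_0,\dots,r_7].
\end{equation}
Then $E$, $N$ and $y^6F$ are derivations of $R$, with $Ey=0$, $Ny=y$ and $y^6Fy=r_1/7$. On $\K^{10}$, with coordinate ring $R[\varphi,\psi]$, define
\[
\begin{aligned}
D&=E-y^6\pd_\varphi+2\varphi\,\pd_\psi,\\
h&=N+4\varphi\,\pd_\varphi+2\psi\,\pd_\psi,\\
\xi&=\varphi N+\psi E+y^6F+\big(2\varphi^2-y^6\psi-\tfrac17y^5r_2\big)\pd_\varphi
+\big(2\varphi\psi-\tfrac2{35}y^5r_3\big)\pd_\psi .
\end{aligned}
\]
The derivation $D$ is triangular, hence locally nilpotent.

\begin{lemma}\label{frame}
{\em (a)} One has $[D,\xi]=[D,\pd_\psi]=[\pd_\varphi,\pd_\psi]=0$ and
\[
[\pd_\psi,\xi]=D,\qquad[\pd_\varphi,\xi]=h,\qquad[\pd_\varphi,D]=2\pd_\psi .
\]
The operator $[h,\cdot\,]$ multiplies $\xi,D,\pd_\psi,\pd_\varphi$ by $4,2,-2,-4$, respectively.

\noindent{\em (b)} There is $0\ne\Delta\in\I$ with the following property. At every point of $\C^{10}$ with $\Delta\ne0$, the differentials $dI_1,\dots,dI_5$ are independent, and $\xi,h,\pd_\varphi,D,\pd_\psi$ form a basis of their common kernel.
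\end{lemma}

\begin{proof}
(a) Only $[D,\xi]=0$ is not immediate. On $R$ this commutator equals
\[
(D\varphi)N+(D\psi)E+\varphi[E,N]+y^6[E,F]=-y^6N+2\varphi E-2\varphi E+y^6N=0.
\]
On the two remaining coordinates,
\[
\begin{aligned}
D\xi\varphi&=-6\varphi y^6-\tfrac67y^5r_1=-\xi(y^6)=\xi D\varphi,\\
D\xi\psi&=4\varphi^2-2y^6\psi-\tfrac27y^5r_2=2\xi\varphi=\xi D\psi .
\end{aligned}
\]

(b) The critical values of $(I_1,\dots,I_5):\C^{10}\to\C^5$ lie in a hypersurface $\delta=0$ defined over $\K$. Let $\Delta$ be $\delta(I_1,\dots,I_5)$ times the discriminant of the form. All five fields annihilate $\I$, so it remains to show that they are independent. Equivalently, we show that $N$, $E$ and $y^6F$ are independent on $\C^8$ where $\Delta\neq0$. If $y\ne0$, this holds because a form with seven distinct roots has a finite stabilizer in $SL_2$. If $y=0$, then $r_1\ne0$, since the roots are simple. The values of the three fields on $(y,r_1,r_2)$ are then $(0,5r_1,3r_2)$, $(0,0,6r_1)$ and $(r_1/7,0,0)$, which are independent.
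\end{proof}

Write $R_\Delta$ and $\I_\Delta$ for the localizations at $\Delta$. Let $A_0$ be the common kernel of $D$ and $\pd_\psi$ in $R_\Delta[\varphi,\psi]$. It equals the kernel of $D_0=E-y^6\pd_\varphi$ in $R_\Delta[\varphi]$. By Lemma \ref{frame}(a) it is stable under $\xi$, $h$ and $\pd_\varphi$.

We grade by \emph{weight}: $y$ has weight $1$, $r_k$ has weight $7-2k$, and all other variables, including $\varphi$ and those introduced later, have weight $0$. The component of $a$ of weight $m$ is written $a_m$. The \emph{order} of $a$ is the least $m$ with $a_m\ne0$.

\begin{lemma}\label{weights}
{\em (a)} Every $a\in A_0$ has order at least $0$, and $a_0\in\I_\Delta$. In particular $a_0$ does not involve $\varphi$.

\noindent{\em (b)} If $u\in R_\Delta[\varphi,\psi]$, and both $\alpha=Du$ and $\beta=\pd_\psi u$ lie in $A_0$, then $\alpha_0=\beta_0=0$.
\end{lemma}

\begin{proof}
The algebra $\K[r_0,\dots,r_7]_\Delta$ is a direct sum of finite dimensional $\mathfrak{sl}_2$-modules, and $E$ respects the decomposition \eqref{split}. This gives two facts.
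\begin{itemize}
\item[(i)] The kernel of $E$ in $R_\Delta$ has no negative weights, and its part of weight $0$ is $\I_\Delta$.
\item[(ii)] The image $E(R_\Delta)$ meets $\I_\Delta$ and $y^6\I_\Delta$ only in $0$.
\end{itemize}
Note that $E$ raises weights by $2$, while $y^6\pd_\varphi$ raises them by $6$.

(a) The lowest component of $a$ is annihilated by $E$. By (i), the order is at least $0$ and $a_0\in\I_\Delta[\varphi]$. The component of weight $6$ of $D_0a=0$ reads $Ea_4=y^6\pd_\varphi a_0$. So $\pd_\varphi a_0=0$ by (ii).

(b) Write $u=\beta\psi+u'$ with $u'\in R_\Delta[\varphi]$. Then $D_0u'=\alpha-2\varphi\beta$, which has order at least $0$. If $u'$ had order less than $-2$, then $E$ would annihilate its lowest component, contrary to (i). Hence $Eu'_{-2}=\alpha_0-2\varphi\beta_0$. Compare coefficients of the powers of $\varphi$ and use (ii).
\end{proof}

Add one more coordinate $\tau$, and let $V=T^*\K^{11}=\K^{22}$ with the standard bracket. Write $p$ for the momenta of $\K^{10}$ and $p_\tau$ for that of $\tau$. For a vector field $X$ on $\K^{10}$ put $p_X=\langle p,X\rangle$, so that $\{g,p_X\}=Xg$ and $\{p_{X'},p_X\}=p_{[X,X']}$. Abbreviate $M=p_D$. The seven functions
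\begin{equation}\label{moment}
M,\qquad p_\psi+\tau M,\qquad I_1,\dots,I_5
\end{equation}
Poisson commute. The first two generate the cotangent lifts of the flows of the locally nilpotent derivations $D$ and $\pd_\psi+\tau D$. The others generate translations of the fibers by the $dI_j$. We obtain a polynomial symplectic action of $G=(\K^7,+)$ on $V$. Among its invariants are $y$, $\tau$, the $I_j$ and, by Lemma \ref{frame}(a), the Hamiltonian
\[
H=p_\tau+p_\xi .
\]

\begin{theorem}\label{counter}
{\em (a)} This action on the standard symplectic space $\K^{22}$ has no reducing algebra.

\noindent{\em (b)} Let $\Gamma$ be any finite separating family of polynomial invariants, and let $g$ be a map on $\Gamma(V)$ with $d\Gamma\cdot X_H=g\circ\Gamma$. Then $g$ is not locally bounded.

\noindent{\em (c)} There is an algebraic action of $(\K,+)$ on $\K^{29}$, preserving a constant Poisson bracket, which has no reducing algebra.
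\end{theorem}

\begin{proof}
We prove (a) in three steps. Put $P_+=p_\xi$, $P_0=p_h$ and $P_-=p_\varphi$.

\smallskip\noindent
(i) \emph{Restriction to $M=p_\psi=0$.} An invariant $a\in A$ is unchanged by the fiber translations $dI_j$. By Lemma \ref{frame}(b) it therefore lies in
\[
\mathcal A=R_\Delta[\varphi,\psi][\tau,p_\tau,P_+,P_0,P_-,M,p_\psi],
\]
which is a polynomial ring in the last seven variables. By Lemma \ref{frame}(a), $\mathcal A$ is closed under the bracket, and
\begin{equation}\label{table}
\begin{aligned}
\{P_+,M\}&=0,&\{P_0,M\}&=-2M,&\{P_-,M\}&=-2p_\psi,\\
\{P_+,p_\psi\}&=M,&\{P_0,p_\psi\}&=2p_\psi,&\{P_-,p_\psi\}&=0 .
\end{aligned}
\end{equation}
Invariance under the first two functions in \eqref{moment} means that $\{a,M\}=0$ and $\{a,p_\psi\}=M\,\pd a/\pd p_\tau$. Expand $a=\bar a+Mu+p_\psi v+\cdots$ in powers of $M$ and $p_\psi$, and let $D$ and $\pd_\psi$ act on the coefficients in $R_\Delta[\varphi,\psi]$. In degree $0$ the two equations say $D\bar a=\pd_\psi\bar a=0$. Thus
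\[
\bar a\in\mathcal C:=A_0[\tau,p_\tau,P_+,P_0,P_-].
\]
In degree $1$ they say
\[
Du=2\frac{\pd\bar a}{\pd P_0},\quad
\pd_\psi u=\frac{\pd\bar a}{\pd p_\tau}-\frac{\pd\bar a}{\pd P_+},\qquad
Dv=2\frac{\pd\bar a}{\pd P_-},\quad
\pd_\psi v=-2\frac{\pd\bar a}{\pd P_0}.
\]
Apply Lemma \ref{weights} to each coefficient. It shows that $\bar a$ has order at least $0$, that $\bar a_0$ does not involve $P_0$ or $P_-$, and that $\bar a_0$ depends on $p_\tau$ and $P_+$ only through their sum. Hence
\begin{equation}\label{zero}
\bar a_0\in\I_\Delta[\tau,H].
\end{equation}

The algebra $\mathcal C$ is closed under the bracket, because $\xi,h,\pd_\varphi$ span a Lie algebra that preserves $A_0$. The ideal $\mathcal J=(M,p_\psi)$ of $\mathcal A$ satisfies $\mathcal C\cap\mathcal J=0$ and, by \eqref{table}, $\{\mathcal C+\mathcal J,\mathcal J\}\subseteq\mathcal J$. So $a\mapsto\bar a$ is a homomorphism of Poisson algebras.

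\smallskip\noindent
(ii) \emph{Consequences of separation.} Suppose that $B$ is a reducing algebra, and let $\bar B\subseteq\mathcal C$ be its image. Setting $P_+=P_0=P_-=0$ in $\bar a$ gives the restriction of $a$ to the subspace $\{p=0\}$.

First, $H$ separates the points at which all coordinates except $p_\tau$ vanish. So some $b\in B$ is nonconstant on this line. Its restriction to the line is read off from the monomials of weight $0$ in $b|_{p=0}$. Therefore $\beta:=\bar b_0\in\I_\Delta[\tau,H]$ satisfies $\pd\beta/\pd H\ne0$.

Second, the eight invariants $I_1,\dots,I_5,y,\tau,H$ are algebraically independent on $\{p=0\}$. They are constant on the fibers of the map given by generators of $B$. By the constant rank theorem, that map has generic rank at least $8$ on $\{p=0\}$. Thus $\bar B$ has transcendence degree at least $8$. By \eqref{zero}, taking components of weight $0$ is a ring homomorphism from $\bar B$ to an algebra of transcendence degree $7$. It has a nonzero kernel, so $\bar B$ contains an element $c\neq0$ of some order $m>0$.

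\smallskip\noindent
(iii) \emph{Growth in $\varphi$.} Let $d$ bound the degree in $\varphi$ of a finite set of generators of $\bar B$. These generators have no components of negative weight, and their components of weight $0$ do not involve $\varphi$. Hence
\begin{equation}\label{bound}
\deg_\varphi e_m\le md\qquad\text{for all }e\in\bar B .
\end{equation}
On $A_0$ the fields $h$ and $\pd_\varphi$ preserve weights. Since $\xi A_0$ does not involve $\psi$, the field $\xi$ acts on $A_0$ as
\[
(\varphi N+2\varphi^2\pd_\varphi)+(y^6F-\tfrac17y^5r_2\pd_\varphi).
\]
The first summand preserves weights and the second raises them. So the order of a bracket in $\mathcal C$ is at least the sum of the orders. Moreover $\I_\Delta$ is central in $\mathcal C$. Modulo terms of weight greater than $m$ we therefore have
\[
\{c,\bar b\}\equiv\frac{\pd\beta}{\pd H}\{c,H\}+\frac{\pd\beta}{\pd\tau}\{c,\tau\}.
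\]
Let $\kappa\varphi^j$ be the leading term of $c_m$ as a polynomial in $\varphi$. In weight $m$, the only contribution that raises the degree in $\varphi$ comes from $\varphi N+2\varphi^2\pd_\varphi$. Thus $\{c,\bar b\}\in\bar B$ again has order $m$, and its component of weight $m$ has the leading term
\[
(m+2j)\,\frac{\pd\beta}{\pd H}\,\kappa\,\varphi^{j+1}\neq0.
\]
Iterating this contradicts \eqref{bound}, which proves (a).

\smallskip
To prove (b), let $\Pi$ be the subspace on which all coordinates except $y,\varphi,\tau$ vanish. It is invariant for $X_H$, which acts there by $\dot y=\varphi y$, $\dot\varphi=2\varphi^2$, $\dot\tau=1$. Invariants restrict on the zero section to polynomials in $A_0[\tau]$. By Lemma \ref{weights}(a),
\[
\Gamma|_\Pi=\Gamma_0(\tau)+\sum_{m\ge1,\,j\ge0}c_{mj}(\tau)\,y^m\varphi^j .
\]
The sum is nonzero, since $y\in A$ and $\Gamma$ is separating. Let $\rho$ be the largest ratio $j/m$ that occurs, and put $q(\epsilon,\tau)=\sum_{j=\rho m}c_{mj}(\tau)\epsilon^m$. Along $y=\epsilon\varphi^{-\rho}$, as $\varphi\to+\infty$,
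\[
\Gamma\to\Gamma_0(\tau)+q(\epsilon,\tau),\qquad
\varphi^{-1}\,d\Gamma\cdot X_H\to(1+2\rho)\,\epsilon\,\pd_\epsilon q(\epsilon,\tau).
\]
Fix $\tau$ with $q(\cdot,\tau)\not\equiv0$. The second limit is nonzero for all small $\epsilon\ne0$, while $q(0,\tau)=0$. Hence $g$ is unbounded in every neighborhood of $\Gamma_0(\tau)\in\Gamma(V)$.

\smallskip
For (c), call the functions in \eqref{moment} $M_1,\dots,M_7$, and adjoin Casimir coordinates $\lambda_1,\dots,\lambda_7$. The derivation $\sum\lambda_i\{\cdot,M_i\}$ is locally nilpotent and Hamiltonian, and its kernel $A'$ contains $A$. If $a'\in A'$, the terms linear in $\lambda$ show that $a'|_{\lambda=0}\in A$. So restriction to $\lambda=0$ is a Poisson homomorphism from $A'$ onto $A$. It would send a reducing algebra to a reducing algebra, contrary to (a).
\end{proof}

Induction of group actions, as in Popov's converse to Hilbert's theorem \cite{Popov}, now identifies the groups that need no hypothesis on $V$.

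\begin{corollary}
A connected complex linear algebraic group $G$ admits a reducing algebra for each of its algebraic Poisson actions on irreducible affine varieties if and only if $G$ is reductive.
\end{corollary}

\begin{proof}
For reductive $G$ the algebra $A$ is finitely generated. Otherwise choose a closed subgroup $U\cong(\C,+)$ of the unipotent radical. By the Levi decomposition $G/U$ is affine, so the bundle $G\to G/U$ is trivial. Let $U$ act on $\C^{29}$ as in Theorem \ref{counter}(c). Then $G\times_U\C^{29}$ is an irreducible affine variety with a $G$-invariant fiberwise bracket. Restriction to the fiber over the base point is a Poisson isomorphism from its $G$-invariants onto $\C[\C^{29}]^U$, and it preserves the property of being separating.
\end{proof}

\begin{remark}
We do not know whether the example in Theorem \ref{counter}(c) can be made symplectic while the group remains one-dimensional.
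\end{remark}

\appendix
\section{Reduction on strata}

Here we make no assumption on $V$ and $G$ beyond those of Section 2. By Theorem \ref{counter} and Proposition \ref{uniform}, we cannot expect one affine reduced variety that serves all Hamiltonians. We show that finitely many quasi-affine ones suffice. The partition takes the place of the orbit type decomposition that Sjamaar and Lerman \cite{SL} use for compact groups, although no frontier condition is claimed. Algebraic pieces of the quotient are studied, without dynamics, in \cite{DuK}. Subvarieties invariant under symmetric vector fields are studied by Grosshans and Kraft \cite{GK}.

We use the standard fact \cite[Lemma A.1]{SSW} that a closed subvariety is invariant under the local flow of a derivation if and only if its ideal is stable under that derivation.

\begin{theorem}\label{strata}
There are a finite partition of $V$ into smooth, locally closed, $G$-stable subvarieties $V_i$, smooth quasi-affine Poisson varieties $Y_i$, and $G$-invariant regular submersions $\Gamma_i:V_i\to Y_i$, surjective on complex points, with the following properties.

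\noindent{\em (a)} Each $V_i$ is invariant under the local flow of every symmetric vector field, and $\Gamma_i$ sends that field to a regular vector field on $Y_i$.

\noindent{\em (b)} For every $a\in A$ there is a regular function $\tilde a$ on $Y_i$ with $a=\tilde a\circ\Gamma_i$ on $V_i$. One has $\{a,b\}=\{\tilde a,\tilde b\}\circ\Gamma_i$ on $V_i$ for $a,b\in A$, and $\Gamma_i$ sends $X_a$ to $X_{\tilde a}$.
\end{theorem}

\begin{proof}
We complexify if $\K=\R$, and return to real points at the end. Let $\mathcal D$ be the set of derivations of $\C[V]$ that preserve $A$. It contains all symmetric vector fields, in particular the $X_a$ with $a\in A$. Call a closed set $S\subseteq V$ admissible if it is invariant under the flows of $\mathcal D$, under $G$ and, for $\K=\R$, under conjugation. The set $V$ is admissible.

\smallskip\noindent
(i) Let $S$ be admissible. For a smooth point $x$ of $S$, let $\operatorname{rk}(x)$ be the dimension of the span of the $da|_{T_xS}$, $a\in A$. Let $S^\circ$ be the set of smooth points at which this rank attains its maximum on the irreducible component through the point. Then $S^\circ$ is open and dense in $S$.

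The local flow $\Phi_t$ of $\delta\in\mathcal D$ is a local biholomorphism of $S$. So it preserves the singular locus and each irreducible component. For small $t$, independently of $a$, the Lie series $a\circ\Phi_t=\sum_kt^k\delta^ka/k!$ converges uniformly near $x$, and its terms lie in $A$. Therefore $\operatorname{rk}(\Phi_t(x))\le\operatorname{rk}(x)$, and reversing time gives equality. Thus $S\setminus S^\circ$ is admissible and has smaller dimension. By induction it suffices to partition $S^\circ$.

\smallskip\noindent
(ii) For a component $Z$ of $S$, let $\mathfrak p_Z$ be the ideal of elements of $A$ that vanish on $Z$. For each prime $\mathfrak p$ that occurs in this way, let $V_{\mathfrak p}$ be the union of the sets $Z\cap S^\circ$ with $\mathfrak p_Z=\mathfrak p$. It is smooth and invariant under the flows of $\mathcal D$. It is $G$-stable because $G$ fixes $A$ pointwise. On $V_{\mathfrak p}$ the rank equals the transcendence degree $d$ of $A/\mathfrak p$.

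The differentials of $A$ generate a finitely generated $\C[V]$-module. Choose $\gamma_1,\dots,\gamma_r\in A$, defined over $\K$, whose differentials generate this module and whose classes generate the quotient field of $A/\mathfrak p$. Let $\Gamma=(\gamma_1,\dots,\gamma_r)$, let $Y'$ be the closure of $\Gamma(V_{\mathfrak p})$, and let $\widetilde Y$ be the normalization of $Y'$. Each component of the smooth variety $V_{\mathfrak p}$ dominates $Y'$. So $\Gamma$ lifts uniquely to $\Gamma_{\mathfrak p}:V_{\mathfrak p}\to\widetilde Y$, and the lift is $G$-invariant by uniqueness.

The map $\Gamma$ has constant rank $d=\dim Y'$ on $V_{\mathfrak p}$. It therefore maps a small neighborhood of a point $x$ onto a smooth analytic branch of $Y'$. Near $\Gamma_{\mathfrak p}(x)$ the normalization is isomorphic to this branch. Hence $\Gamma_{\mathfrak p}$ is a submersion into the smooth locus of $\widetilde Y$. Its image $Y_{\mathfrak p}$ is Zariski open, and near each of its points some $d$ of the $\gamma_j$ are local coordinates.

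\smallskip\noindent
(iii) Each $a\in A$ defines a rational function $\tilde a$ on $Y_{\mathfrak p}$. Local sections of $\Gamma_{\mathfrak p}$ show that $\tilde a$ is holomorphic, hence regular. Each $\delta\in\mathcal D$ preserves $\mathfrak p$, and so defines a rational vector field on $Y_{\mathfrak p}$. This field is regular, because the functions $\widetilde{\delta\gamma_j}$ are. Taking $\delta=X_a$ shows that $\mathfrak p$ is a Poisson ideal of $A$. The bracket of $A/\mathfrak p$ extends to its quotient field, and it is regular on $Y_{\mathfrak p}$ because the functions $\widetilde{\{\gamma_j,\gamma_k\}}$ are. Now (a) and (b) follow by evaluation on the local coordinates $\gamma_j$.

Finally let $\K=\R$. If conjugation moves $\mathfrak p$, then $V_{\mathfrak p}$ is disjoint from its conjugate and has no real points. Otherwise the whole construction is defined over $\R$, and we pass to real points.
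\end{proof}

The closing remark of \cite{SSW} raises the question of invariant Hamiltonians that are not polynomial. For reductive groups, analytic invariants are analytic functions of the generators, by Luna \cite{Luna}. On strata, the analogous statement holds for every linear group.

\begin{corollary}
Let $V=\R^n$ and $G\subseteq GL(n,\R)$, and let $H$ be a real analytic $G$-invariant function on $V$. Then each $V_i$ constructed above is invariant for $X_H$. Moreover $H=\tilde H\circ\Gamma_i$ on $V_i$, with $\tilde H$ analytic on the open set $\Gamma_i(V_i)$, and $\Gamma_i$ sends $X_H$ to $X_{\tilde H}$.
\end{corollary}

\begin{proof}
The homogeneous Taylor components $H_k$ of $H$ at $0$ lie in $A$, and the Euler field lies in $\mathcal D$. So each $V_i$ is stable under multiplication by positive scalars, and it is the difference of two closed sets whose ideals are homogeneous and $\mathcal D$-stable.

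Let $e$ belong to one of these ideals. All Taylor components of $X_H^le$ belong to it as well. By analytic continuation along rays, $X_H^le$ vanishes on the corresponding closed set, for every $l$. The Lie series now shows that both closed sets, and hence $V_i$, are invariant for $X_H$.

If $\Gamma_i(x)=\Gamma_i(x')$, then $H_k(x)=H_k(x')$ for all $k$. So $H(tx)=H(tx')$ for small $t$, and therefore for $t=1$. This defines $\tilde H$, which is analytic because $\Gamma_i$ has analytic local sections.

Near $0$ the Taylor series of $H$ converges together with its derivatives. There, Theorem \ref{strata}(b) gives $\{a,H\}=\{\tilde a,\tilde H\}\circ\Gamma_i$ on $V_i$ for all $a\in A$. This identity extends along rays to all of $V_i$. Since the $\tilde a$ provide local coordinates on $Y_i$, the last assertion follows.
\end{proof}

\end{document}
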